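\documentclass[reqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\hpath}{\mathcal{H}}
\newcommand{\vpath}{\mathcal{V}}
\newcommand{\stE}{\mathsf{E}}
\newcommand{\stW}{\mathsf{W}}
\newcommand{\stN}{\mathsf{N}}
\newcommand{\stS}{\mathsf{S}}
\DeclareMathOperator{\spk}{sp}

\begin{document}

\title{A Short Proof of the Signed Enumeration of Corners in Path Shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Kuszmaul's product formula for the number of
planar walks with prescribed horizontal and vertical projections and
prescribed signed peak-count. The proof is a single induction, driven
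by the identity $(1+\alpha)(1+\beta)=(1+\alpha)+(1+\beta)+(\alpha\beta-1)$.
It expresses the generating function as the constant term of a product
with one factor for each step. From this product we also read off the
parity formula conjectured in a paper of Albert and Bousquet-M\'elou,
and Kuszmaul's $(x+1)$-positivity theorem for loops.
\end{abstract}

\section{Introduction}

A walk on the square lattice is a word in the four steps $\stE$,
$\stW$, $\stN$, $\stS$. Its horizontal steps $\stE,\stW$ form a subword
$\hpath$, and its vertical steps $\stN,\stS$ form a subword $\vpath$.
The walks that give rise to a prescribed pair $\hpath,\vpath$ are the
\emph{shuffles} of these two words.

A \emph{peak} of a walk $\sigma$ is a pair of consecutive steps reading
$\stN\stW$ or $\stE\stS$. The number of peaks is the \emph{peak-count}
of $\sigma$, and the \emph{signed peak-count} is
\[
\spk(\sigma)=\#(\stN\stW\text{ peaks})-\#(\stE\stS\text{ peaks}).
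\]
Peak-count arose in Albert and Bousquet-M\'elou's enumeration of the
permutations sortable by two parallel stacks \cite{albert15}. Their
Conjecture (P1), which they credit to Courtiel, concerns loops $\hpath$
and $\vpath$ of lengths $2m$ and $2n$. It says that the shuffles of
even peak-count outnumber those of odd peak-count by $\binom{m+n}{n}$.
Kuszmaul settled it by introducing signed peak-count and finding its
distribution.

\begin{thm}[Kuszmaul, Theorem 1.2 of \cite{kuszmaul15}]\label{introthm}
Let $\hpath$ be any word with $r$ steps $\stE$ and $l$ steps $\stW$,
and let $\vpath$ be any word with $u$ steps $\stN$ and $d$ steps
$\stS$. For every integer $k$, exactly
\[
\binom{r+u}{u-k}\binom{l+d}{d+k}
\]
shuffles $\sigma$ of $\hpath$ and $\vpath$ have $\spk(\sigma)=k$.
\end{thm}

The proof in \cite{kuszmaul15} first treats words $\vpath$ that end in
$\stS$. It prefixes an artificial step to each shuffle, uses an
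involution to trade signed peak-count for an auxiliary statistic, and
enumerates that statistic by a bijection with colorings. A reflection
then handles words $\hpath$ that end in $\stW$, and an induction
handles the remaining words.

Our proof treats all words at once, and it needs no auxiliary statistic,
involution, or coloring. We show that $\sum_\sigma x^{\spk(\sigma)}$ is
the constant term in $t$ of
\[
(1+t)^r\,\Bigl(1+\frac1t\Bigr)^{u}\,(1+xt)^l\,\Bigl(1+\frac1{xt}\Bigr)^{d},
\]
because both quantities obey the same recurrence when a first step is
deleted. The only outside fact used is the binomial theorem.

The tools themselves are standard. Constant terms have long been used to
solve lattice path recurrences (see \cite{brak06}). Removing one step
and adding a correction for the peak that is lost also gives the
functional equation for quarter-plane walks in Section 3 of
\cite{albert15}. The induction in \cite{kuszmaul15} is, up to the end
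from which steps are removed, a case of our recurrence in which the
correction vanishes. Our contribution is the choice of a factor for
each step that solves the recurrence with its correction included.

One other result is closely related. Aspenberg and P\'erez
\cite[Theorem 1]{aspenberg20} count paths in a rectangle by their
``true and virtual'' corners, using a sequence of bijections that move
ornaments around the grid. If the steps $\stE$ and $\stS$ carry the
ornaments, their corner count is $r+d+\#\stW\stN-\#\stE\stS$. The case
$q=1$ of their theorem therefore becomes Theorem \ref{introthm} under
an involution of Bernardi and Courtiel \cite[Proposition 14]{albert15},
which we recall in Remark \ref{rembij}. We know of no other earlier
route to the formula.

The paper is organized as follows. Section \ref{secsigned} proves
Theorem \ref{introthm} and deduces Conjecture (P1). Section \ref{secpos}
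applies the same constant term to the positivity theorem of
\cite{kuszmaul15}. Section \ref{secopen} explains what the method leaves
open.

\section{Enumerating Signed Peak-Count}\label{secsigned}

In this section, we prove Theorem \ref{introthm} in generating function
form. We write $[t^n]f$ for the coefficient of $t^n$ in a Laurent
polynomial $f$.

\begin{defn}
The \emph{weight} of a walk $\sigma$ is $x^{\spk(\sigma)}$, and
$P(\hpath,\vpath)$ is the total weight of the shuffles of $\hpath$ and
$\vpath$. To the four steps we attach the monomials
\[
\mu_\stE=t,\qquad \mu_\stN=\frac1t,\qquad
\mu_\stW=xt,\qquad \mu_\stS=\frac1{xt}.
\]
\end{defn}

The monomials are chosen so that a horizontal and a vertical step
multiply to the weight of the peak they can form, and to $1$ if they
can form none:
\begin{equation}\label{eqtable}
\mu_\stW\mu_\stN=x,\qquad \mu_\stE\mu_\stS=x^{-1},\qquad
\mu_\stE\mu_\stN=\mu_\stW\mu_\stS=1.
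\end{equation}

\begin{thm}\label{thmmain}
For $\hpath$ and $\vpath$ as in Theorem \ref{introthm},
\[
P(\hpath,\vpath)=[t^0]\prod_{s}(1+\mu_s)
=\sum_k\binom{r+u}{u-k}\binom{l+d}{d+k}x^k,
\]
where $s$ runs over all $r+l+u+d$ steps of $\hpath$ and $\vpath$.
\end{thm}

\begin{proof}
We prove the first equality by induction on the number of steps. If
$\hpath$ or $\vpath$ is empty, there is one shuffle and it has no peaks,
so $P(\hpath,\vpath)=1$. The constant term is also $1$, since the
monomials $\mu_s$ all have degree $1$ in $t$ or all have degree $-1$.

Otherwise, write $\hpath=a\hpath'$ and $\vpath=b\vpath'$, where $a$ and
$b$ are single steps, and put $c=\mu_a\mu_b$. We claim that
\begin{equation}\label{eqrec}
P(\hpath,\vpath)=P(\hpath',\vpath)+P(\hpath,\vpath')
+(c-1)\,P(\hpath',\vpath').
\end{equation}
Every shuffle starts with $a$ or with $b$, and deleting this step gives
the first two terms. The deletion preserves the weight unless the shuffle
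starts with a peak, which must be $ab$ or $ba$. If $c=1$, neither is a
peak, by \eqref{eqtable}. If $c\ne1$, exactly one of them is a peak, it
has weight $c$, and it can be followed by any shuffle $\tau$ of
$\hpath'$ and $\vpath'$. The second step of a peak never begins another
peak, so such a shuffle has weight $c\,x^{\spk(\tau)}$ before the
deletion and $x^{\spk(\tau)}$ after it. Summing the difference over
$\tau$ gives the third term of \eqref{eqrec}.

On the other hand,
\[
(1+\mu_a)(1+\mu_b)=(1+\mu_b)+(1+\mu_a)+(c-1).
\]
Multiply this by the factors $1+\mu_s$ for all steps $s$ of $\hpath'$
and $\vpath'$, and apply $[t^0]$. Since $c$ does not involve $t$, the
constant terms also satisfy \eqref{eqrec}. This completes the induction.

For the second equality, observe that
\begin{equation}\label{eqprod}
\prod_s(1+\mu_s)=\frac{(1+t)^{r+u}}{t^u}\cdot\frac{(1+xt)^{l+d}}{(xt)^d}.
\end{equation}
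To obtain $x^kt^0$, we must take $t^{-k}$ from the first fraction and
$(xt)^k$ from the second. Their coefficients are $\binom{r+u}{u-k}$ and
$\binom{l+d}{d+k}$.
\end{proof}

Comparing coefficients of $x^k$ gives Theorem \ref{introthm}, whose
proof is now complete.

\begin{ex}\label{exrec}
For $\hpath=\stW\stE$ and $\vpath=\stN\stS$ we have $c=x$, and
\eqref{eqrec} reads
\[
P(\stW\stE,\stN\stS)=(2+x^{-1})+(2+x^{-1})+(x-1)(1+x^{-1})=x+4+x^{-1}.
\]
This equals $\sum_k\binom{2}{1-k}\binom{2}{1+k}x^k$, as it should.
\end{ex}

In \cite{kuszmaul15}, Conjecture (P1) is deduced by quoting the value of
an alternating binomial sum. With the product \eqref{eqprod}, no sum
needs to be evaluated.

\begin{cor}[Kuszmaul \cite{kuszmaul15}]
If $r=l=m$ and $u=d=n$, then the shuffles of even peak-count outnumber
those of odd peak-count by $\binom{m+n}{n}$.
\end{cor}

\begin{proof}
Peak-count is congruent to $\spk$ modulo $2$, so the difference is the
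value of $P(\hpath,\vpath)$ at $x=-1$. There \eqref{eqprod} becomes
$(1-t^2)^{m+n}/(-t^2)^n$, whose constant term is $\binom{m+n}{n}$.
\end{proof}

\begin{rem}\label{rembij}
The terms in the expansion of $[t^0]\prod_s(1+\mu_s)$ are indexed by
pairs $(A,B)$, where $A$ is a set of steps of $\hpath$, $B$ is a set of
steps of $\vpath$, and $|A|=|B|$. For readers who want a bijection, we
note that two known maps combine to match shuffles with these pairs.

First reverse every maximal block of steps from $\{\stN,\stW\}$. This is
the involution of Bernardi and Courtiel \cite[Proposition 14]{albert15}.
It preserves $\hpath$ and $\vpath$, exchanges the occurrences of
$\stN\stW$ and $\stW\stN$, and leaves those of $\stE\stS$ in place. So
if $\spk(\sigma)=k$, the new shuffle has $\#\stW\stN-\#\stE\stS=k$.

Next, wherever a horizontal step of the new shuffle is immediately
followed by a vertical one, put the former in $A$ and the latter in $B$.
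This is the classical encoding of a path by its turns
\cite[Section 10.14]{krattenthaler15}. Each pair with $|A|=|B|$ occurs
exactly once: to recover the shuffle, cut $\hpath$ after each step of
$A$, cut $\vpath$ before each step of $B$, and alternate the pieces,
starting with the (possibly empty) first piece of $\vpath$.

The number of steps $\stW$ in $A$ minus the number of steps $\stS$ in
$B$ is $k$, because the turns $\stW\stS$ cancel. Thus
$A\cup(\vpath\setminus B)$, which ranges over all sets of $u+d$ steps,
contains $d+k$ of the $l+d$ steps $\stW,\stS$ and $u-k$ of the $r+u$
steps $\stE,\stN$. This proves Theorem \ref{introthm} bijectively, for
all $\hpath$ and $\vpath$.
\end{rem}

\section{\texorpdfstring{$(x+1)$}{(x+1)}-Positivity for Loops}\label{secpos}

Call a polynomial \emph{$(x+1)$-positive} if its expansion in powers of
$x+1$ has non-negative integer coefficients. In this section, we recover
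Kuszmaul's theorem that $\sum_\sigma x^{|\spk(\sigma)|}$ has this
property when $\hpath$ and $\vpath$ are loops. We use his building
blocks, but a trinomial expansion of \eqref{eqprod} takes the place of
his partition into toggle-equivalence classes.

\begin{defn}
For $j\ge0$, let $B_j(x)=\sum_k\binom{2j}{j+k}x^{|k|}$.
\end{defn}

The following lemma is a case of Proposition 3.5 of \cite{kuszmaul15}.
We prove it by the stopping argument familiar from Banach's matchbox
problem, a one-sided form of which appears in Lemma 3.3 of
\cite{kuszmaul15}.

\begin{lem}\label{lemB}
For $j\ge1$,
\[
B_j(x)=2\sum_{i=1}^{j}\binom{2j-i-1}{j-1}(x+1)^i.
\]
\end{lem}

\begin{proof}
The polynomial $B_j$ counts binary words of length $2j$, where a word
with $j+k$ copies of one letter and $j-k$ of the other contributes
$x^{|k|}$. Cut such a word as soon as some letter has appeared $j$
times. The prefix has length $2j-i$ for some $1\le i\le j$. For a given
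$i$ there are $2\binom{2j-i-1}{j-1}$ prefixes, since we choose the letter
and the positions of its first $j-1$ copies. The remaining $i$ letters
are arbitrary, and $|k|$ is the number of them equal to the chosen
letter. They therefore contribute $(x+1)^i$.
\end{proof}

\begin{thm}[Kuszmaul, Theorem 3.13 of \cite{kuszmaul15}]
Suppose that $r=l=m$ and $u=d=n$. Then the sum of $x^{|\spk(\sigma)|}$
over the shuffles $\sigma$ of $\hpath$ and $\vpath$ is the
$(x+1)$-positive polynomial
\[
\binom{m+n}{n}+2\sum_{j=1}^{\min(m,n)}\binom{m+n}{n-j}\binom{m+j}{2j}
\sum_{i=1}^{j}\binom{2j-i-1}{j-1}(x+1)^i.
\]
\end{thm}

\begin{proof}
By Theorem \ref{thmmain} and \eqref{eqprod},
\begin{align*}
P(\hpath,\vpath)&=x^{-n}\,[t^{2n}]\bigl(1+(1+x)t+xt^2\bigr)^{m+n}\\
&=\sum_{j=0}^{\min(m,n)}\binom{m+n}{n-j}\binom{m+j}{2j}\,x^{-j}(1+x)^{2j},
\end{align*}
where the $j$-th term comes from taking $xt^2$ in $n-j$ factors and
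$(1+x)t$ in $2j$ of the others. The linear map $x^k\mapsto x^{|k|}$
sends $P(\hpath,\vpath)$ to the sum in question, and it sends
$x^{-j}(1+x)^{2j}$ to $B_j(x)$. Now use $B_0=1$ and Lemma \ref{lemB}.
\end{proof}

\section{Open Questions}\label{secopen}

Our argument shows why the signs matter. Suppose that $\stN\stW$ and
$\stE\stS$ are given independent weights $x$ and $y$. Monomials
satisfying the analogue of \eqref{eqtable} can exist only if
\[
xy=(\mu_\stW\mu_\stN)(\mu_\stE\mu_\stS)
=(\mu_\stE\mu_\stN)(\mu_\stW\mu_\stS)=1.
\]
This restriction belongs to the problem and not just to the proof. The
shuffles of $\stW\stE$ and $\stN\stS$ have total weight $3+x+y+xy$, while
those of $\stE\stW$ and $\stN\stS$ have total weight $4+x+y$. So the
total weight is independent of the order of the steps, for all $\hpath$
and $\vpath$, precisely when $xy=1$.

Unsigned peak-count is the case $y=x$, and it lies outside the method.
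In particular, we do not address Conjecture 10 of \cite{albert15}, which
predicts $(x+1)$-positivity for the peak-count polynomial of
quarter-plane loops of a fixed length. The recurrence \eqref{eqrec} does
hold for unsigned peak-count, with $c=x$ for both kinds of peak and
$c=1$ otherwise. Can it be summed over pairs of Dyck words $\hpath$ and
$\vpath$ in a way that makes this positivity visible?

\end{document}
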